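# A Short Proof that the Probability of a Regular Set of Trees is Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michalewski and Mio proved that the coin-flipping probability of a tree language recognized by a game automaton is a computable algebraic number. We give a short proof by induction on priorities. It uses no stochastic games, no ordinals and no earlier measurability theorem. A separate section extends the argument to all regular tree languages, a result of Niwiński, Parys and Skrzypczak.

## 1 Introduction

Label the vertices of the infinite binary tree independently and uniformly with letters of a finite alphabet $\Sigma$, and let $\mu$ be the resulting measure. Michalewski and Mio [6] asked the following question.

> **Probability Problem:** given an automaton recognizing a set of trees $L$, can one compute $\mu(L)$?

Regular sets of trees need not be Borel, so even the existence of $\mu(L)$ requires an argument.

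### 1.1 Main Results

We reprove the main theorem of [6], together with the measurability that it presupposes.

**Theorem 1.** *If $L$ is recognized by a game automaton, then $L$ is measurable and $\mu(L)$ is an algebraic number that can be computed from the automaton.*

Computing an algebraic number means producing a nonzero integer polynomial and a rational interval in which the number is its only root.

The proof consists of two lemmas and one induction (Sections 3 and 4). Beyond elementary measure theory it uses three classical facts, stated in Section 2, none of which concerns measure. In Section 6, which is not needed for Theorem 1, the same two lemmas give the general result of [9].

**Theorem 2.** *The conclusion of Theorem 1 holds for every alternating parity tree automaton, and hence for every regular language of trees.*

### 1.2 The Algorithm

As in [6], we express $\mu(L)$ as a nested fixed point of a polynomial map and then eliminate quantifiers. The difficulty is to show that this number really is $\mu(L)$, and it is this step that we simplify.

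We cut the acceptance game into rounds at visits to its top priority, which we may think of as even. A minimization of measure yields a set of positions from almost all of which Player $\exists$ can win one round without leaving the set. Almost every tree has no exceptional subtree at all, and on such a tree she can keep winning rounds forever. This identifies the winning region up to a null set, and gives its measurability and its measure at once.

### 1.3 Related Work

Chen, Dräger and Kiefer [2] treated deterministic automata. The proof in [6] translates a game automaton into a Markov branching play and applies Mio's fixed-point theorem for stochastic meta-parity games [7, 8]. That theorem, which covers more games than are needed here, rests on a transfinite analysis of winning sets and was first proved under Martin's Axiom. Gogacz, Michalewski, Mio and Skrzypczak [4] removed the axiom and established measurability using Kolmogorov's $\mathcal R$-sets. Our induction replaces the translation and both of these results.

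Niwiński, Parys and Skrzypczak [9] proved Theorem 2. They translate the fixed-point definition of the language into a typed unary $\mu$-calculus, prove that its approximations are measurable, and reinterpret it over probability distributions. In Section 6 we borrow their tuples of approximations, their one-step operator $\Delta$, and the order on distributions used in [9, 10]. We do not need the calculus.

The individual devices below are not new. The fixed-point formula is that of [6, 7], and its first-order encoding follows [1, 6]. Induction on the top priority is standard for parity games [3, 13] and is also used in [7]. Lemma 5 is the usual exhaustion argument of measure theory. Discarding one null set at each vertex of a tree goes back to the proof by Lusin and Sierpiński that analytic sets are measurable [5]. Our contribution is the combination, which removes the transfinite analysis.

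## 2 Background in Measure and Automata Theory

### 2.1 Trees, measure and real numbers

Let $\mathcal T$ be the set of trees $t:\{\mathtt L,\mathtt R\}^*\to\Sigma$. The subtree of $t$ at a vertex $v$ is $t.v$, where $(t.v)(w)=t(vw)$. The measure $\mu$ is the completed uniform product measure on $\mathcal T$. Each map $t\mapsto t.v$ preserves $\mu$, and $t(\epsilon)$, $t.\mathtt L$, $t.\mathtt R$ are independent.

Vectors are ordered coordinatewise. We use two theorems of Tarski.

* **Fixed points** [12]. A monotone map $[0,1]^n\to[0,1]^n$ has a least and a greatest fixed point. Neither decreases when the map is replaced by a pointwise larger monotone map.
* **Quantifier elimination** [11]. A first-order formula over $(\mathbb R,+,\times,<,0,1)$ can be effectively transformed into an equivalent quantifier-free formula.

### 2.2 Alternating parity tree automata and game automata

An *alternating parity tree automaton* has a finite set of states $Q$, an initial state $q_0$, priorities $\pi:Q\to\{1,\dots,d\}$ and a transition function $\delta$. (Priority $0$ is avoided by adding $2$ to all priorities.) Each $\delta(q,a)$ is an expression built with $\wedge$ and $\vee$ from atoms $(i,p)\in\{\mathtt L,\mathtt R\}\times Q$. In a *game automaton*, every $\delta(q,a)$ has the form
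$$(\mathtt L,p)\wedge(\mathtt R,r)\qquad\text{or}\qquad(\mathtt L,p)\vee(\mathtt R,r).$$

The *acceptance game* has the set of *positions* $S=Q\times\mathcal T$, and the priority of $(q,t)$ is $\pi(q)$. In a *move* from $(q,t)$ the players descend the expression $\delta(q,t(\epsilon))$, with $\exists$ choosing at disjunctions and $\forall$ at conjunctions. On reaching an atom $(i,p)$, the play passes to $(p,t.i)$. Player $\exists$ wins an infinite play if the greatest priority seen infinitely often is even. Strategies may depend on the whole history. The automaton *recognizes* the set of trees $t$ such that $\exists$ has a winning strategy from $(q_0,t)$.

Our third classical fact is the following.

* **Determinacy** [3, 13]. In a parity game with finitely many priorities, on a graph of any size and possibly with terminal positions whose winner is prescribed, one of the players has a winning strategy from each position.

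For $X\subseteq S$ put $X_q=\{t:(q,t)\in X\}$. We call $X$ *measurable* if every $X_q$ is, and then write
$$m(X)=(\mu(X_q))_{q\in Q}\in[0,1]^Q .$$
For arbitrary sets $X,Y\subseteq S$, "$X\subseteq Y$ a.e." means that every $X_q\setminus Y_q$ is null.

## 3 Truncated Games

In this section the automaton is arbitrary.

**Definition 3 (Truncated game).** Let $0\le k\le d$ and $X\subseteq S$. The game $G_k(X)$ is played like the acceptance game, but it stops as soon as a move leads to a position of priority greater than $k$. In that case $\exists$ wins if and only if this position is in $X$. We write $\mathrm{Win}_k(X)$ for the set of positions from which $\exists$ has a winning strategy in $G_k(X)$.

At least one move is always made, whatever the priority of the initial position. Thus $G_0(X)$ lasts exactly one move, while $G_d(X)$ is the acceptance game itself. Clearly $\mathrm{Win}_k$ is monotone.

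Write $\langle Z,X\rangle_k$ for the set that agrees with $Z$ on positions of priority at most $k$ and with $X$ on the others. We use the same notation for vectors in $[0,1]^Q$.

**Lemma 4.** *Let $1\le k\le d$ and $X\subseteq S$, and put*
$$W=\mathrm{Win}_k(X),\qquad F(Z)=\mathrm{Win}_{k-1}(\langle Z,X\rangle_k).$$

*(a) $F(W)=W$.*

*(b) If $k$ is even and $Z\subseteq F(Z)$ a.e., then $Z\subseteq W$ a.e. If $k$ is odd and $F(Z)\subseteq Z$ a.e., then $W\subseteq Z$ a.e.*

*Proof.* (a) The games $G_k(X)$ and $G_{k-1}(\langle W,X\rangle_k)$ differ only after a move to a position of priority $k$. The first game continues. The second stops, and $\exists$ wins it exactly when she can win the first from that position. The winner of a play does not depend on a finite prefix. Hence a winning strategy in the first game also wins the second, and a winning strategy in the second extends to one in the first.

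(b) Let $k$ be even, and call a play of $G_{k-1}(\langle Z,X\rangle_k)$ a *round*. The set
$$N=\{t:\ (p,t.v)\in Z\setminus F(Z)\text{ for some state }p\text{ and vertex }v\}$$
is a countable union of null sets. If $t\notin N$, then no subtree of $t$ is in $N$.

Take $(q,t)\in Z$ with $t\notin N$. Then $(q,t)\in F(Z)$, so $\exists$ can follow a strategy that wins a round. If the round stops at priority $k$, it stops at a position of $Z$ whose tree is again outside $N$, and she starts a new round in the same way.

This strategy wins $G_k(X)$. A play with finitely many rounds is won because its last round is won. In a play with infinitely many rounds, the greatest priority seen infinitely often is the even number $k$. Hence $(q,t)\in W$.

Let $k$ be odd. By determinacy, $\forall$ can win a round from every position outside $F(Z)$, hence from almost every position outside $Z$. If a round that he wins stops at priority $k$, it stops outside $Z$. The same argument, applied to $\forall$ and $S\setminus Z$, shows that he wins $G_k(X)$ from almost every position outside $Z$. ∎

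**Lemma 5 (Exhaustion).** *Let $\mathcal F$ be a nonempty family of measurable subsets of $S$, closed under intersections of decreasing sequences. Then some $Z\in\mathcal F$ is equal a.e. to every member of $\mathcal F$ contained in it. The same holds with increasing unions and members containing $Z$.*

*Proof.* Let $|Y|=\sum_q\mu(Y_q)$. Choose $Z^0\supseteq Z^1\supseteq\cdots$ in $\mathcal F$ so that, for $n\ge1$,
$$|Z^n|\le\inf\{|Y|:Y\in\mathcal F,\ Y\subseteq Z^{n-1}\}+1/n,$$
and put $Z=\bigcap_nZ^n$. If $Y\in\mathcal F$ and $Y\subseteq Z$, then $|Z|\le|Z^n|\le|Y|+1/n$ for all $n\ge 1$. So $Y=Z$ a.e. For the second statement, take complements. ∎

## 4 From Game Automata to Fixed-Point Equations

Fix a game automaton.

**Definition 6.** The map $f_0:[0,1]^Q\to[0,1]^Q$ is given by $f_0(x)_q=\frac1{|\Sigma|}\sum_{a\in\Sigma}e_{q,a}(x)$, where
$$e_{q,a}(x)=\begin{cases}x_px_r&\text{if }\delta(q,a)=(\mathtt L,p)\wedge(\mathtt R,r),\\[2pt] 1-(1-x_p)(1-x_r)&\text{if }\delta(q,a)=(\mathtt L,p)\vee(\mathtt R,r).\end{cases}$$
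For $1\le k\le d$, the vector $f_k(x)$ is the greatest ($k$ even) or least ($k$ odd) fixed point of $z\mapsto f_{k-1}(\langle z,x\rangle_k)$.

By induction and the fixed-point theorem, every $f_k$ is well defined and monotone.

**Theorem 7 (Correctness).** *For $0\le k\le d$ and measurable $X\subseteq S$, the set $\mathrm{Win}_k(X)$ is measurable and*
$$m(\mathrm{Win}_k(X))=f_k(m(X)).$$

*Proof.* Let $k=0$. Given $t(\epsilon)=a$, the position $(q,t)$ is winning when both (for $\wedge$) or at least one (for $\vee$) of the events $t.\mathtt L\in X_p$ and $t.\mathtt R\in X_r$ occur. These events are independent, so the conditional probability is $e_{q,a}(m(X))$. Now average over $a$.

Let $k\ge1$, and take $W$ and $F$ from Lemma 4. Put $g(z)=f_{k-1}(\langle z,m(X)\rangle_k)$ and $y=f_k(m(X))$. By the induction hypothesis, $F$ preserves measurability and
$$m(F(Z))=g(m(Z))\quad\text{for all measurable }Z. \tag{1}$$

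Suppose that $k$ is even, so that $y$ is the greatest fixed point of $g$. Consider
$$\mathcal F=\{Z\subseteq S\text{ measurable}:\ W\subseteq Z,\ \ F(Z)\subseteq Z,\ \ m(Z)\ge y\}.$$
This family contains $S$. It is closed under decreasing countable intersections, by monotonicity of $F$ and continuity of measure. It is also closed under $F$, since for $Z\in\mathcal F$ we have
$$W=F(W)\subseteq F(Z),\qquad F(F(Z))\subseteq F(Z),\qquad m(F(Z))=g(m(Z))\ge g(y)=y .$$

Let $Z\in\mathcal F$ be given by Lemma 5. As $F(Z)$ is a member of $\mathcal F$ contained in $Z$, we have $F(Z)=Z$ a.e. Lemma 4(b) then gives $Z\subseteq W$ a.e. Since also $W\subseteq Z$, the set $W$ is measurable and $m(W)=m(Z)\ge y$. Finally, $m(W)$ is a fixed point of $g$ by (1) and Lemma 4(a), so $m(W)\le y$.

For odd $k$, reverse all inclusions and inequalities, replace $S$ by $\emptyset$ and intersections by unions, and use the second halves of Lemmas 4(b) and 5. ∎

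*Proof of Theorem 1.* The recognized language is $L=\mathrm{Win}_d(\emptyset)_{q_0}$. By Theorem 7 it is measurable and $\mu(L)=f_d(0)_{q_0}$.

Let all variables range over $[0,1]$. The graph of $f_0$ is defined by a system $\varphi_0(x,z)$ of polynomial equations with rational coefficients. If $\varphi_{k-1}$ defines the graph of $f_{k-1}$, then the graph of $f_k$ is defined by
$$\varphi_k(x,z):=\ \varphi_{k-1}(\langle z,x\rangle_k,z)\ \wedge\ \forall z'\,\big(\varphi_{k-1}(\langle z',x\rangle_k,z')\Rightarrow z'\le z\big), \tag{2}$$
with $z'\ge z$ in place of $z'\le z$ when $k$ is odd. Hence $\mu(L)$ is the only real $u$ satisfying $\exists z\,(\varphi_d(0,z)\wedge z_{q_0}=u)$.

Quantifier elimination turns this formula into a Boolean combination of sign conditions on nonzero integer polynomials in $u$. One of them vanishes at $\mu(L)$, for otherwise the formula would hold in a neighbourhood of $\mu(L)$. So $\mu(L)$ is algebraic. Isolating the real roots of these polynomials and testing the formula at each root determines it. ∎

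> **Algorithm 1.** *Input:* a game automaton recognizing $L$. *Output:* $\mu(L)$.
> 1. Build $\varphi_0$ from Definition 6, and $\varphi_1,\dots,\varphi_d$ by (2).
> 2. Eliminate the quantifiers from $\exists z\,(\varphi_d(0,z)\wedge z_{q_0}=u)$.
> 3. Return the unique solution $u$.

## 5 Examples

The three applications in [6] can be checked by hand from Definition 6.

### 5.1 An irrational probability

Over $\{a,b,c\}$, let $L_n$ consist of the trees with at least $n$ letters $a$ on every branch. Its automaton counts down in states of priority $1$ until it reaches an accepting sink. So $p_n=\mu(L_n)$ is the least solution of $y=\frac13p_{n-1}^2+\frac23y^2$, with $p_0=1$. This gives $p_1=\frac12$ and $p_2=\frac14(3-\sqrt7)$.

### 5.2 A comeager language of probability 0

Each $L_n$ is open and dense, so $L_\infty=\bigcap_nL_n$ is comeager. Its automaton has two states, of priorities $1$ and $2$, and both coordinates of $f_0(x)$ equal $\frac13x_2^2+\frac23x_1^2$. Thus $f_1(x)=(y,y)$, where $y$ is the least solution of $y=\frac13x_2^2+\frac23y^2$. At a fixed point of $f_1$ we have $y=x_2$, whence $x_2\in\{0,1\}$. But $x_2=1$ gives $y=\frac12$. Therefore $\mu(L_\infty)=0$.

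### 5.3 The game languages $W_{i,k}$

Here there are states $q_j$ of priority $j$, for $i\le j\le k$, and we may assume $i\geq1$. From any state, the letters $(\exists,j)$ and $(\forall,j)$ send $q_j$ to both children, disjunctively and conjunctively respectively. Since $x^2+1-(1-x)^2=2x$, every coordinate of $f_0(x)$ is the mean of $x_i,\dots,x_k$. Solving one linear equation at a time shows that, for $i\le j<k$, every coordinate of $f_j(x)$ is the mean of $x_{j+1},\dots,x_k$. So $f_{k-1}$ fixes every constant vector, and $\mu(W_{i,k})$ is $0$ for odd $k$ and $1$ for even $k$.

## 6 From Game Automata to Arbitrary Automata

We now prove Theorem 2. A general transition may inspect one subtree in several states, so we must keep track of joint distributions.

### 6.1 Stable tuples and their laws

For $0\le k\le d$, a *level-$k$ tuple* is a tuple $\mathbf X=(X^{k+1},\dots,X^d)$ of measurable subsets of $S$. For the empty tuple $\mathbf X$, of level $d$, put $[\mathbf X]=\emptyset$ and $\Delta\mathbf X=\mathbf X$. For a tuple $(Z,\mathbf X)$ of level $k-1$, put
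$$[Z,\mathbf X]=\langle Z,[\mathbf X]\rangle_k,\qquad\Delta(Z,\mathbf X)=\big(\mathrm{Win}_0([Z,\mathbf X]),\,\Delta\mathbf X\big).$$
Call $\mathbf X$ *stable* if $\Delta\mathbf X=\mathbf X$ a.e.

The *value* of a level-$k$ tuple at a tree $t$ is $(\{q:(q,t)\in X^j\})_{j>k}$. It lies in the finite set $R_k=(2^Q)^{d-k}$, ordered by coordinatewise inclusion. Let $\mathrm{law}(\mathbf X)$ be its distribution. For distributions on $R_k$, write $\lambda\le\lambda'$ if $\lambda(U)\le\lambda'(U)$ for every upward closed $U$. This is a partial order, and it is preserved by taking images under monotone maps.

The value of $\Delta\mathbf X$ at $t$ is $\tau_{t(\epsilon)}(r,r')$, where $r,r'$ are the values of $\mathbf X$ at $t.\mathtt L,t.\mathtt R$, and the $\tau_a:R_k^2\to R_k$ are monotone maps read off from $\delta$. By independence, $\mathrm{law}(\Delta\mathbf X)=P(\mathrm{law}(\mathbf X))$, where
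$$P(\lambda)(U)=\frac1{|\Sigma|}\sum_{a\in\Sigma}(\lambda\otimes\lambda)(\tau_a^{-1}U).$$
The map $P$ is polynomial. It is also monotone: sections of upward closed sets are upward closed, so the two factors can be increased one at a time.

### 6.2 The induction

**Proposition 8.** *For $0\le k\le d$ one can compute a first-order definition over the reals of a partial map $h_k$, from distributions on $R_k$ to distributions on $2^Q\times R_k$, with the following properties. The map is monotone on its domain. For every stable level-$k$ tuple $\mathbf X$, the set $W=\mathrm{Win}_k([\mathbf X])$ is measurable, and $h_k(\mathrm{law}(\mathbf X))$ is defined and equals $\mathrm{law}(W,\mathbf X)$.*

*Proof.* For $k=0$, stability gives $W=X^1$ a.e., so we let $h_0$ duplicate the first coordinate.

Let $k\ge1$ be even. For odd $k$, reverse all orders as in Theorem 7.

*Definition of $h_k$.* Let $h(\lambda)$ be the marginal of $h_{k-1}(\lambda)$ obtained by deleting its second coordinate. This is a monotone partial map on the distributions on $R_{k-1}=2^Q\times R_k$. For a distribution $\sigma$ on $R_k$, put
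$$\Lambda(\sigma)=\{\lambda:\ P(\lambda)=\lambda,\ \ h(\lambda)=\lambda,\ \ \text{the marginal of }\lambda\text{ on }R_k\text{ is}\le\sigma\}.$$
Let $h_k(\sigma)$ be the greatest element of $\Lambda(\sigma)$, if there is one. This definition is first-order, and $h_k$ is monotone because $\Lambda(\sigma)$ grows with $\sigma$.

*Two operators.* Fix a stable $\mathbf X$ with law $\sigma$, and put $X=[\mathbf X]$. Take $F$ from Lemma 4, and let $D(Z)=\mathrm{Win}_0(\langle Z,X\rangle_k)$. Both operators are monotone. For measurable $Z$, the set $D(Z)$ is measurable and stability of $\mathbf X$ gives
$$\mathrm{law}(D(Z),\mathbf X)=P(\mathrm{law}(Z,\mathbf X)). \tag{3}$$
If moreover $D(Z)=Z$ a.e., then $(Z,\mathbf X)$ is stable. By induction, $F(Z)$ is then measurable and
$$\mathrm{law}(F(Z),\mathbf X)=h(\mathrm{law}(Z,\mathbf X)). \tag{4}$$

Looking at the first move of a truncated game shows that $\mathrm{Win}_j(Y)=\mathrm{Win}_0(\langle\mathrm{Win}_j(Y),Y\rangle_j)$ for all $j$ and $Y$. In particular $D(W)=W$, and $F(Z)=\mathrm{Win}_0(Y')$ for $Y'=\langle F(Z),\langle Z,X\rangle_k\rangle_{k-1}$. If $F(Z)\subseteq Z$, then $Y'$ lies between $\langle F(Z),X\rangle_k$ and $\langle Z,X\rangle_k$. Hence
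$$F(Z)\subseteq Z\quad\Longrightarrow\quad D(F(Z))\subseteq F(Z)\subseteq D(Z). \tag{5}$$

*Exhaustion.* Let $\mathcal F$ consist of the measurable sets $Z$ such that
$$W\subseteq Z,\qquad F(Z)\subseteq Z,\qquad D(Z)\subseteq Z,\qquad \mathrm{law}(Z,\mathbf X)\ge\lambda\ \text{ for all }\lambda\in\Lambda(\sigma).$$
The condition on marginals gives $S\in\mathcal F$, since the first coordinate of the value of $(S,\mathbf X)$ is always the top element $Q$. The family is closed under decreasing countable intersections, as the laws converge. Take $Z$ from Lemma 5.

First, $D(Z)\in\mathcal F$. Indeed, $W=D(W)\subseteq D(Z)$ and $D(D(Z))\subseteq D(Z)$. By (5), $F(D(Z))\subseteq F(Z)\subseteq D(Z)$. By (3), $\mathrm{law}(D(Z),\mathbf X)\ge P(\lambda)=\lambda$ for each $\lambda\in\Lambda(\sigma)$. Therefore $D(Z)=Z$ a.e., and (4) applies to $Z$.

Next, $F(Z)\in\mathcal F$. Indeed, $W=F(W)\subseteq F(Z)$ and $F(F(Z))\subseteq F(Z)$. By (5), $D(F(Z))\subseteq F(Z)$. By (4), $\mathrm{law}(F(Z),\mathbf X)\ge h(\lambda)=\lambda$ for each $\lambda\in\Lambda(\sigma)$. Therefore $F(Z)=Z$ a.e., and Lemma 4(b) gives $W=Z$ a.e.

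So $W$ is measurable and $\mathrm{law}(W,\mathbf X)$ is an upper bound of $\Lambda(\sigma)$. It also belongs to $\Lambda(\sigma)$, by (3), (4) and $D(W)=F(W)=W$. It therefore equals $h_k(\sigma)$. ∎

*Proof of Theorem 2.* Apply Proposition 8 to the empty tuple, with $k=d$. It gives a first-order definition of the distribution of the set of states from which a random tree is accepted. The number $\mu(L)$ is the total mass of the sets containing $q_0$. Conclude by quantifier elimination, as for Theorem 1. ∎

## 7 Conclusion

For game automata, the fixed-point formula for $\mu(L)$ follows from two elementary observations: winning rounds can be concatenated, and a family of sets closed under decreasing limits has a member that is minimal up to null sets. For general automata the same observations suffice once probabilities are replaced by joint laws. We have not tried to optimize the running time; complexity bounds for the general problem are given in [9].
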